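# Sharp Besov well-posedness for the inviscid SQG equation in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inviscid SQG equation in a smooth bounded planar domain is locally well-posed for data in $B^1_{\infty,1}$ that vanish on the boundary. This is the largest Besov space contained in $C^1$. The solution is unique among all $L^3$ weak solutions. We then determine exactly which spaces $B^s_{p,q}\subset C^1$ with $q<\infty$ are well-posedness classes. With only the Dirichlet condition imposed, the condition is $s<3+1/p$. For the Besov spaces of the Dirichlet Laplacian, it is $s<2+1/p$. On every such domain, a sum of two eigenfunctions shows that both thresholds are sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with $C^\infty$ boundary. Let $A=-\Delta$ be the Dirichlet Laplacian, and put $\Lambda=A^{1/2}$ and $R=\nabla^\perp\Lambda^{-1}$, where $\nabla^\perp=(-\partial_2,\partial_1)$. We study
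$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=R\theta,\qquad \theta(0)=\theta_0. \tag{1.1}
$$

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Put $P_{\le j}=\chi(2^{-j}\Lambda)$, $P_0=P_{\le0}$, and $P_j=P_{\le j}-P_{\le j-1}$ for $j\ge1$. For $s>0$ and $1\le p,q\le\infty$ we use three scales.

* $B^s_{p,q}$ is the space of restrictions to $\Omega$ of functions in $B^s_{p,q}(\mathbb R^2)$.
* $D^s_{p,q}=\{f\in B^s_{p,q}:f|_{\partial\Omega}=0\}$, for $s>1/p$.
* $S^s_{p,q}$ is the spectral Besov space, with norm $\|(2^{js}\|P_jf\|_{L^p})_{j\ge0}\|_{\ell^q}$. It is the space $\dot B^s_{p,q}(A_D)$ of [Iw].

One has $S^s_{p,q}=D^s_{p,q}$ for $1/p<s<2+1/p$ (Lemma 2.2). We set
$$X=S^1_{\infty,1}=D^1_{\infty,1}.$$
Call $(s,p,q)$ *admissible* if $s>1+2/p$, or if $s=1+2/p$ and $q=1$. These are exactly the triples with $B^s_{p,q}\subset C^1(\overline\Omega)$. For all of them, $D^s_{p,q}\subset X$.

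### Previous results

In $\mathbb R^2$, local well-posedness in $B^{1+2/p}_{p,1}$ is due to Wang and Jia [WJ]. To our knowledge, the best results in the presence of a boundary are the following.

* Constantin and Nguyen [CN] proved local existence and uniqueness in $H^1_0\cap W^{2,p}$, $2<p<\infty$, in smooth bounded domains.
* Iwabuchi [Iw] proved local existence in the critical space $S^2_{2,1}$, with uniqueness in $C_tW^{1,\infty}\cap C^1_tL^2$.
* In the half-plane, Jeong, Kim and Miura [JKM] proved local well-posedness in $W^{3,p}$, $1<p<\infty$, and in $C^{2,\alpha}$, $0<\alpha<1$, for compactly supported data vanishing on the boundary. They also found smooth data whose solution is not in $L^\infty_tW^{3,\infty}$. Their data have $\partial_2^2\theta_0\not\equiv0$ on the boundary, and their proofs use the explicit reflected kernel.

### Main results

A *weak solution* on $[0,T)$ is a function $\theta\in L^2((0,T)\times\Omega)$ such that
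$$\iint\theta\,(\partial_t\phi+R\theta\cdot\nabla\phi)+\int\theta_0\,\phi(0)=0\qquad\text{for all }\phi\in C_c^\infty([0,T)\times\Omega).$$

**Theorem 1.** For every $\theta_0\in X$, (1.1) has a maximal solution
$$\theta\in C([0,T^*);X)\cap C^1([0,T^*)\times\overline\Omega),\qquad T^*\ge c_\Omega/\|\theta_0\|_X .$$

(a) For $T<T^*$, every weak solution in $L^3((0,T)\times\Omega)$ with datum $\theta_0$ equals $\theta$.

(b) For $T<T^*$, the solution map is defined and continuous from a neighbourhood of $\theta_0$ in $X$ into $C([0,T];X)$.

(c) If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$. If in addition $\theta_0\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$, then also $\int_0^{T^*}\|\nabla\theta\|_{L^\infty}dt=\infty$.

**Theorem 2.** Let $(s,p,q)$ be admissible with $s<3+1/p$. Let $\theta_0\in D^s_{p,q}$ and $T<T^*$. Then $\theta\in L^\infty(0,T;D^s_{p,q})$. If $q<\infty$, then $\theta\in C([0,T];D^s_{p,q})$, and the solution map is continuous from a neighbourhood of $\theta_0$ in $D^s_{p,q}$ into this space.

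**Theorem 3.** For every $\Omega$ there are $t_0>0$ and a linear combination $\theta_0$ of two Dirichlet eigenfunctions with the following property. For every $t\in(0,t_0]$, $p\in[1,\infty]$ and $q<\infty$,
$$
\Delta\theta(t)|_{\partial\Omega}\not\equiv0,\qquad \theta(t)\notin S^{2+1/p}_{p,q},\qquad \theta(t)\notin B^{3+1/p}_{p,q},\qquad \theta(t)\notin W^{3,\infty}.
$$

The datum in Theorem 3 belongs to all the spaces considered here. The three theorems therefore give a classification.

**Corollary 4.** Let $(s,p,q)$ be admissible with $q<\infty$. Then (1.1) is locally well-posed in the sense of Hadamard

* in $S^s_{p,q}$ if and only if $s<2+1/p$;
* in $D^s_{p,q}$ if and only if $s<3+1/p$.

In the remaining cases existence fails. In particular, (1.1) is well-posed in the critical space $\dot B^{1+2/p}_{p,1}(A_D)$ if and only if $1<p\le\infty$.

### What is new

The results of [CN, Iw] require at least $H^2$ data. The space $X$ contains both of their classes, all $C^{1,\alpha}$ functions vanishing on $\partial\Omega$, and functions that lie in no $H^s$ with $s>1$. Even in the space of [Iw], we add continuous dependence, a continuation criterion and a much larger uniqueness class.

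Theorem 2 includes $H^s\cap H^1_0$ for $2<s<7/2$, and it extends the $C^{2,\alpha}$ result of [JKM] to curved boundaries. The range $3<s<3+1/p$ is not treated in [JKM] even for a flat boundary.

Theorem 3 is an effect of curvature. Its datum satisfies $\Delta^k\theta_0|_{\partial\Omega}=0$ for every $k$. In the half-plane, such data have smooth odd extensions and remain smooth.

We do not decide the borderline cases $S^{2+1/p}_{p,\infty}$ and $D^{3+1/p}_{p,\infty}$.

We use several known ideas. These are Bona–Smith approximation [BS], Tao's frequency envelopes (compare [ABITZ]), and the $H^{-1/2}$ energy method for uniqueness (compare [AB]). The observation that the logarithmically singular part of $\nabla^2u$ is multiplied by a tangential derivative of $\theta$ was made for the half-plane in [JKM].

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. "Smooth" means $C^\infty(\overline\Omega)$. Besides textbook facts on Sobolev and Besov spaces, we use three linear results.

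**(F1)** Let $1\le p\le\infty$. For $\phi\in C_c^\infty(\mathbb R)$, the operators $\phi(tA)$ are bounded on $L^p$ uniformly in $t>0$ [IMT]. Also $\|\nabla^me^{-tA}\|_{L^p\to L^p}\le C_mt^{-m/2}$ for $0<t\le1$, by the Gaussian bounds for derivatives of the Dirichlet heat kernel [EI].

**(F2)** $\Lambda^{-1}:L^3\to W^{1,3}_0$ is bounded. This follows from Seeley's theorem on fractional powers; see [Gr].

**(F3)** $A^{-1}:B^\sigma_{p,1}\to D^{\sigma+2}_{p,1}$ is bounded for $\sigma>0$ and $1\le p\le\infty$ [FR, Jo].

Fix a small $y_0>0$ and a smooth function $d$ that equals $\operatorname{dist}(\cdot,\partial\Omega)$ in the collar where this distance is at most $y_0$, and exceeds $y_0$ elsewhere. In the collar we use coordinates $(x,y)$, where $y=d$ and $x$ is the arclength coordinate of the nearest boundary point. For $\mu\ge1$ and $0\le y\le y_0$, the trace inequality reads
$$
\|h\|_{L^p(\{d=y\})}\lesssim\mu^{1/p}\big(\|h\|_p+\mu^{-1}\|\nabla h\|_p\big). \tag{2.1}
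$$

### Blocks

For $\mu\ge1$, write $h=O_p(\mu;c)$ if $h$ is smooth and $\|\nabla^mh\|_p\le C_m\mu^mc$ for all $m\ge0$, with $C_m$ independent of $h,\mu,c$. Products of such blocks are estimated by the Leibniz rule and Hölder's inequality. We use three further rules.

**(B1)** If $h=O_p(\mu;c)$, then $h=O_r(\mu;\mu^{2/p-2/r}c)$ for $r\ge p$, and $\|h\|_{B^s_{p,1}}\lesssim\mu^sc$ for $s>0$.

**(B2)** If $s>0$ and $h_j=O_p(2^j;2^{-js}c_j)$, then $\|\sum_jh_j\|_{B^s_{p,q}}\lesssim\|(c_j)\|_{\ell^q}$.

**(B3)** If $h=O_p(\mu;c)$ and $\lambda\ge\mu$, then $he^{-\lambda d}=O_p(\lambda;(\mu/\lambda)^{1/p}c)$. If also $h|_{\partial\Omega}=0$, then $he^{-\lambda d}=O_p(\lambda;(\mu/\lambda)^{1+1/p}c)$.

The first two are standard. For (B3), inequality (2.1) gives $\|\nabla^mh\|_{L^p(\{d=y\})}\lesssim\mu^{m+1/p}c$. If $h|_{\partial\Omega}=0$, integration in $y$ also gives $\|h\|_{L^p(\{d=y\})}\lesssim y\mu^{1+1/p}c$. Apply the Leibniz rule and take the $L^p$ norm in $y$. Outside the collar, use $e^{-\lambda d}\lesssim\lambda^{-2}$.

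For $a\in\mathbb R$ we can write $\Lambda^aP_j=2^{ja}e^{-tA}\phi(tA)P_j$, with $t=4^{-j}$ and a fixed $\phi\in C_c^\infty$. So (F1) gives
$$
\|P_{\le j}f\|_p\lesssim\|f\|_p,\qquad \Lambda^aP_jf=O_p(2^j;2^{ja}\|P_jf\|_p). \tag{2.2}
$$
Each $P_jf$ is a finite sum of eigenfunctions.

### Classical Littlewood–Paley pieces

Let $E$ be Stein's extension operator, and put $Q_{\le j}f=(\chi(2^{-j}|\nabla|)Ef)|_\Omega$. Define $Q_j$ by taking differences, as for $P_j$. For integers $0\le a\le m$,
$$
\|Q_{\le j}f\|_{W^{m,p}}\lesssim2^{j(m-a)}\|f\|_{W^{a,p}},\qquad \|f-Q_{\le j}f\|_p\lesssim2^{-ja}\|f\|_{W^{a,p}}. \tag{2.3}
$$
Let $[f]_{j,p}$ be the $L^p(\mathbb R^2)$ norm of the $j$-th Littlewood–Paley piece of $Ef$. Then
$$Q_jf=O_p(2^j;[f]_{j,p}),\qquad \|f\|_{B^s_{p,q}}\simeq\|(2^{js}[f]_{j,p})\|_{\ell^q}.$$

Given $s$ and $p$, define the frequency envelope
$$c_j(f)=\sum_{k\ge0}2^{-\epsilon|j-k|}2^{ks}[f]_{k,p}.$$
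Here $\epsilon>0$ is fixed and small, depending only on the exponents under discussion. We have $c_j\le2^{\epsilon|j-k|}c_k$, and
$$
\|c(f)\|_{\ell^q}\simeq\|f\|_{B^s_{p,q}},\qquad \|c(f)-c(f')\|_{\ell^q}\lesssim\|f-f'\|_{B^s_{p,q}}. \tag{2.4}
$$

**Lemma 2.1.** (a) If $h=O_p(\mu;c)$, then $\|P_jh\|_p\lesssim c\min\{1,(\mu2^{-j})^{1/p}\}$.

(b) Let $f\in L^p$, and let $h_j$, $j\ge0$, be smooth functions vanishing on $\partial\Omega$. Put $N_j=\|f-h_j\|_p+2^{-4j}\|h_j\|_{W^{4,p}}$. Then
$$\|P_jf\|_p\lesssim\sum_{k\le j}2^{(k-j)(2+1/p)}N_k.$$

*Proof.* Let $h$ be smooth, let $v\in L^{p'}$, and put $W=A^{-1}P_jv$. Green's formula gives
$$\int vP_jh=-\int v\,A^{-1}P_j\Delta h-\int_{\partial\Omega}h\,\partial_\nu W.$$
By (2.1) and (2.2), $\|\partial_\nu W\|_{L^{p'}(\partial\Omega)}\lesssim2^{-j/p}\|v\|_{p'}$. Hence
$$
\|P_jh\|_p\lesssim2^{-2j}\|P_j\Delta h\|_p+2^{-j/p}\|h\|_{L^p(\partial\Omega)}. \tag{2.5}
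$$
This proves (a) for $2^j\ge\mu$. The other case follows from (2.2).

For (b), apply (2.5) to $h_j$ and then to $\Delta h_j$. This gives
$$\|P_jf\|_p\lesssim N_j+2^{-j(2+1/p)}\|\Delta h_j\|_{L^p(\partial\Omega)}.$$
By interpolation, $\|h_k-h_{k-1}\|_{W^{m,p}}\lesssim2^{km}(N_k+N_{k-1})$ for $0\le m\le4$. So (2.1) yields
$$\|\Delta(h_k-h_{k-1})\|_{L^p(\partial\Omega)}\lesssim2^{k(2+1/p)}(N_k+N_{k-1}).$$
Sum over $1\le k\le j$ and use $\|h_0\|_{W^{4,p}}\le N_0$. ∎

Identifications like (b) below are classical in interpolation theory. We need the quantitative form.

**Lemma 2.2.** (a) There are linear operators $\Pi_j$, with $\Pi_{-1}=0$, such that the following holds for $1/p<s<4$ and $f\in D^s_{p,q}$. The functions $\Pi_jf$ are smooth, vanish on $\partial\Omega$, converge to $f$ in $L^p$, and satisfy
$$\Pi_jf-\Pi_{j-1}f=O_p(2^j;2^{-js}c_j(f)).$$

(b) If $1/p<s<2+1/p$, then $\|P_jf\|_p\lesssim2^{-js}c_j(f)$ for $f\in D^s_{p,q}$. Moreover $S^s_{p,q}=D^s_{p,q}$, and $R:D^s_{p,q}\to B^s_{p,q}$ is bounded.

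*Proof.* Let $\gamma_j=Q_{\le j}f|_{\partial\Omega}$. Since $f$ has zero trace, $\gamma_j=-\sum_{k>j}Q_kf|_{\partial\Omega}$. We claim that
$$\|\gamma_j\|_{W^{m,p}(\partial\Omega)}\lesssim2^{j(m+1/p-s)}c_j(f)\qquad(m\ge0).$$
For $m=0$, apply (2.1) to the sum over $k>j$. For $m\ge4$, apply it to the sum over $k\le j$. The other cases follow by interpolation.

Take $\eta\in C_c^\infty([0,y_0))$ with $\eta(0)=1$, and set
$$\Pi_jf=Q_{\le j}f-\gamma_j(x)\eta(2^jy).$$
The correction is $O_p(2^j;2^{-js}c_j(f))$, which proves (a).

For (b), use Lemma 2.1(b) with $h_j=\Pi_jf$, for which $N_j\lesssim2^{-js}c_j(f)$. This gives the bound on $P_jf$, and hence $D^s_{p,q}\subset S^s_{p,q}$. The reverse inclusion and the bound on $R$ follow from (2.2) and (B2). ∎

## 3. Existence and the range $s<2+1/p$

### 3.1. A transport estimate

Let $\theta_0\in X$, and let $\bar\theta\in C([0,T];L^2)$ be bounded in $X$. By (2.2), $u=R\bar\theta$ is continuous on $[0,T]\times\overline\Omega$ and bounded in $C^1(\overline\Omega)$. It is divergence free and tangent to $\partial\Omega$. Its flow consists of measure-preserving bi-Lipschitz maps of $\overline\Omega$ that preserve $\partial\Omega$.

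Let $\theta$ be the transport of $\theta_0$ by this flow. Then $\theta$ is Lipschitz, vanishes on $\partial\Omega$, and satisfies
$$
\|\nabla\theta(t)\|_\infty\le\|\nabla\theta_0\|_\infty\exp\int_0^t\|\nabla u\|_\infty. \tag{3.1}
$$
Let $h_j$ be the transport of $P_{\le j}\theta_0$ by the field $u^j=RP_{\le j}\bar\theta$. It is smooth in space and vanishes on $\partial\Omega$. For $1\le p\le\infty$, put
$$
N_j=\|\theta-h_j\|_p+2^{-4j}\|h_j\|_{W^{4,p}},\qquad F_j(f)=\sum_k\min\{1,2^{4(k-j)}\}\|P_kf\|_p,
$$
$$V=\|u\|_{W^{1,\infty}}+\|\nabla\bar\theta\|_\infty+\|\nabla\theta\|_\infty .$$

**Lemma 3.1.** With $C$ independent of $j$ and $T$,
$$N_j(t)\le CF_j(\theta_0)+C\int_0^tV\,\big(N_j+F_j(\bar\theta)\big)\,dt'.$$

*Proof.* By (2.2), $N_j(0)\lesssim F_j(\theta_0)$ and
$$\|u-u^j\|_p+2^{-4j}\|u^j\|_{W^{4,p}}\lesssim F_j(\bar\theta).$$
The required bound for $\|\theta-h_j\|_p$ follows from
$$(\partial_t+u^j\cdot\nabla)(\theta-h_j)=-(u-u^j)\cdot\nabla\theta .$$

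Lemma 2.2(b) with $(s,p,q)=(1,\infty,\infty)$ gives $\|P_k\bar\theta\|_\infty\lesssim2^{-k}V$. Hence $\|u-u^j\|_\infty\lesssim2^{-j}V$, and for $a\ge2$,
$$
\|u^j\|_{W^{a,\infty}}\lesssim2^{j(a-1)}V. \tag{3.2}
$$
By (2.3), the difference $u^j-Q_{\le j}u$ is $O(2^{-j}V)$ in $L^\infty$ and $O(2^jV)$ in $W^{2,\infty}$. It is therefore $O(V)$ in $W^{1,\infty}$, and (3.2) also holds for $a=1$.

For $|\alpha|\le4$, the function $(\partial_t+u^j\cdot\nabla)\partial^\alpha h_j$ is a sum of terms $\nabla^au^j\,\nabla^bh_j$ with $a,b\ge1$ and $a+b\le5$. Put
$$h'=Q_{\le j}\theta=Q_{\le j}(\theta-h_j)+Q_{\le j}h_j.$$
By (2.3) and interpolation,
$$\|\nabla h'\|_\infty\lesssim V,\qquad\|h'\|_{W^{4,p}}\lesssim2^{4j}N_j,\qquad\|h_j-h'\|_{W^{b,p}}\lesssim2^{jb}N_j\quad(b\le4).$$
So (3.2) gives $\|\nabla^au^j\,\nabla^b(h_j-h')\|_p\lesssim2^{4j}VN_j$. Moser's product inequality gives
$$
\|\nabla^au^j\,\nabla^bh'\|_p\lesssim\|\nabla u^j\|_\infty\|h'\|_{W^{4,p}}+\|u^j\|_{W^{4,p}}\|\nabla h'\|_\infty\lesssim2^{4j}V\big(N_j+F_j(\bar\theta)\big).
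$$
Integrating along the measure-preserving flow of $u^j$ completes the proof. ∎

### 3.2. Local existence

Take $p=\infty$ in Lemma 3.1. Apply Gronwall's inequality for each $j$, multiply by $2^j$, and sum. By Lemma 2.1(b),
$$
\|\theta(t)\|_X\le Ce^{C\int_0^tV}\Big(\|\theta_0\|_X+\int_0^tV\|\bar\theta\|_X\Big). \tag{3.3}
$$

Let $M=K\|\theta_0\|_X$ and $T=c/M$, with $K\ge1\ge c$. The set
$$\mathcal M=\{\bar\theta\in C([0,T];L^2):\ \sup_t\|\bar\theta(t)\|_X\le M\}$$
is closed in $C([0,T];L^2)$, by Fatou's lemma. For $\bar\theta\in\mathcal M$, (3.1) gives $V\lesssim M$. Then (3.3) gives $\|\theta(t)\|_X\le C(\|\theta_0\|_X+cM)$. This is at most $M$ if $K$ is large and $c$ is small.

Since $R$ is an isometry on $L^2$, the map $\bar\theta\mapsto\theta$ satisfies
$$\|(\theta-\theta')(t)\|_2\le\int_0^t\|\bar\theta-\bar\theta'\|_2\|\nabla\theta'\|_\infty\le Cc\sup_t\|\bar\theta-\bar\theta'\|_2 .$$
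For small $c$ it is a contraction on $\mathcal M$, and its fixed point solves (1.1).

In the same way, any two solutions bounded in $X$ satisfy
$$
\|(\theta-\theta')(t)\|_2\le\|\theta_0-\theta_0'\|_2\exp\int_0^t\|\nabla\theta'\|_\infty. \tag{3.4}
$$
So there is a unique maximal solution that is locally bounded in $X$. If $T^*<\infty$, its $X$ norm tends to infinity as $t\to T^*$.

### 3.3. Propagation of envelopes

From now on $\bar\theta=\theta$, so that $V\simeq\|\nabla u\|_\infty+\|\nabla\theta\|_\infty\lesssim\|\theta\|_X$.

**Proposition 3.2.** Let $1/p<s<2+1/p$ and $\theta_0\in X\cap D^s_{p,q}$. Then for $t<T^*$ and $j\ge0$,
$$
[\theta(t)]_{j,p}\le C2^{-js}c_j(\theta_0)\exp\Big(C\int_0^tV\Big). \tag{3.5}
$$

*Proof.* By Lemma 2.1(b), and because $2+1/p<4$,
$$N_j+F_j(\theta)\lesssim(\mathcal HN)_j:=\sum_k\min\{1,2^{(k-j)(2+1/p)}\}N_k .$$
For $\delta>0$ put $m_j=2^{-js}c_j(\theta_0)+\delta2^{-j}$. Both $s$ and $1$ lie in $(0,2+1/p)$, so $\mathcal Hm\le Cm$ with $C$ independent of $\delta$. By Lemma 2.2(b), $F_j(\theta_0)\lesssim m_j$.

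The function $n(t)=\sup_jN_j(t)/m_j$ is locally bounded. Indeed $F_j(\theta)\lesssim2^{-j}\|\theta\|_X$, so Lemma 3.1 gives $N_j\lesssim2^{-j}$ on compact time intervals.

Lemma 3.1 now yields $n(t)\le C+C\int_0^tVn$. Apply Gronwall's inequality, let $\delta\to0$, and use $[\theta]_{j,p}\lesssim N_j$. ∎

**Lemma 3.3.** Let $q<\infty$, and let $\theta^n\to\theta^\infty$ in $C([0,T]\times\overline\Omega)$ with $\theta^n(0)\to\theta^\infty(0)$ in $B^s_{p,q}$. Suppose that
$$\sup_t\,[\theta^n(t)]_{j,p}\le C2^{-js}c_j(\theta^n(0))\qquad\text{for } j\ge j_0,\ n_0\le n\le\infty.$$
Then these functions belong to $C([0,T];B^s_{p,q})$, and $\theta^n\to\theta^\infty$ in that space.

*Proof.* By (2.4), the envelopes converge in $\ell^q$. So the part $j>J$ of the Besov norm is small for large $J$, uniformly in $n$ and $t$. The part $j\le J$ is controlled by the supremum norm. ∎

### 3.4. Consequences

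**Continuity in $X$.** Suppose $\theta_0^n\to\theta_0$ in $X$. On a common local existence interval, the solutions are bounded in $X$ and converge in $L^2$ by (3.4). Hence they converge uniformly.

Proposition 3.2 and Lemma 3.3, with $(s,p,q)=(1,\infty,1)$, give continuity in time and convergence in $C_tX$. Covering $[0,T]$ by finitely many local existence intervals proves Theorem 1(b). The equation then shows that $\theta$ is $C^1$ in space and time.

**Theorem 2 for $s<2+1/p$.** This follows from Theorem 1(b), Proposition 3.2 and Lemma 3.3.

**Theorem 1(c).** Let $T^*<\infty$. By (3.5) in the space $X$, we must have $\int_0^{T^*}V=\infty$. By (3.1), this forces $\int_0^{T^*}\|\nabla u\|_\infty=\infty$.

Now let $\theta_0\in D^{1+\alpha}_{\infty,\infty}$. Splitting the sum that defines the $X$ norm, and then using (3.5), we get
$$V\lesssim1+\|\nabla\theta\|_\infty\log\big(e+\|\theta\|_{B^{1+\alpha}_{\infty,\infty}}\big)\le C_{\theta_0}(1+\|\nabla\theta\|_\infty)\Big(1+\int_0^tV\Big).$$
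If $\|\nabla\theta\|_\infty$ were integrable on $(0,T^*)$, Gronwall's inequality would make $V$ integrable, a contradiction.

## 4. Uniqueness among $L^3$ weak solutions

Let $v\in C^1(\overline\Omega)$ be divergence free and tangent to $\partial\Omega$. We first show that
$$
\int\Lambda f\;v\cdot\nabla f\le\tfrac12\|\nabla v\|_\infty\|\Lambda^{1/2}f\|_2^2\qquad(f\in H^1_0). \tag{4.1}
$$
Let $U_h$, $h>0$, be composition with the time-$h$ flow of $v$. It is an isometry on $L^2$, and its norm on $H^1_0=D(\Lambda)$ is at most $e^{h\|\nabla v\|_\infty}$. By interpolation, its norm on $D(\Lambda^{1/2})$ is at most $e^{h\|\nabla v\|_\infty/2}$. Thus
$$\langle\Lambda f,U_hf-f\rangle\le(e^{h\|\nabla v\|_\infty/2}-1)\|\Lambda^{1/2}f\|_2^2 .$$
Divide by $h$ and let $h\to0$ to obtain (4.1).

Let $\tilde\theta\in L^3((0,T)\times\Omega)$ be a weak solution with datum $\theta_0$. Put $\delta=\tilde\theta-\theta$ and $f=\Lambda^{-1}\delta$. By (F2), $f\in L^3_tW^{1,3}_0$, and
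$$\partial_t\delta+\operatorname{div}F=0,\qquad F=u\,\delta+\tilde\theta\,\nabla^\perp f\in L^{3/2}((0,T)\times\Omega).$$
By density in $W^{1,3}_0$, we may test this equation with eigenfunctions. For almost every $t$ we obtain
$$\tfrac12\|\Lambda^{-1/2}P_{\le j}\delta(t)\|_2^2=\int_0^t\!\!\int F\cdot\nabla\Lambda^{-1}P_{\le j}^2\delta .$$
By (2.2) and density, $P_{\le j}^2\delta\to\delta$ in $L^3$, so (F2) lets us pass to the limit. Since $\nabla^\perp f\cdot\nabla f=0$, inequality (4.1) gives
$$\|\Lambda^{1/2}f(t)\|_2^2=2\int_0^t\!\!\int\Lambda f\;u\cdot\nabla f\le\int_0^t\|\nabla u\|_\infty\|\Lambda^{1/2}f\|_2^2 .$$
Hence $f=0$. This completes the proof of Theorem 1. ∎

## 5. The range $2+1/p\le s<3+1/p$

Lemma 2.2 no longer controls $u$ in $B^s_{p,q}$. We work instead with $w=\Delta\theta$, which need not vanish on $\partial\Omega$. The first step is to isolate the boundary singularity of $\nabla\Lambda^{-1}$.

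**Lemma 5.1.** Let $0<\sigma<1+1/p$ and $h=O_p(\mu;c)$. Then
$$
\nabla\Lambda^{-1}h=\frac2\pi\,h\,\nabla d\int_\mu^\infty e^{-\lambda d}\,\frac{d\lambda}\lambda+G,\qquad\|G\|_{B^\sigma_{p,1}}\lesssim\mu^\sigma c .
$$

*Proof.* We have $\Lambda^{-1}=\frac2\pi\int_0^\infty K_\lambda\,d\lambda$, where $K_\lambda=(A+\lambda^2)^{-1}$. By the maximum principle, $\lambda^2K_\lambda$ is a contraction on $L^p$, so $AK_\lambda$ has norm at most $2$. With (2.2), this gives
$$
\|P_mK_\lambda f\|_p\lesssim(4^m+\lambda^2)^{-1}\|P_mf\|_p. \tag{5.1}
$$

*The part $\lambda<\mu$.* We have $\int_0^\mu(4^m+\lambda^2)^{-1}d\lambda\lesssim2^{-m}\min\{1,\mu2^{-m}\}$. By Lemma 2.1(a),
$$\Big\|\nabla\int_0^\mu K_\lambda h\,d\lambda\Big\|_{B^\sigma_{p,1}}\lesssim c\sum_m2^{m\sigma}\min\{1,(\mu2^{-m})^{1+1/p}\}\lesssim\mu^\sigma c .$$

*The part $\lambda\ge\mu$.* The function $v_\lambda=\lambda^{-2}h(1-e^{-\lambda d})$ is smooth and vanishes on $\partial\Omega$. So $K_\lambda h=v_\lambda+K_\lambda r_\lambda$, where
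$$
\begin{aligned}
r_\lambda&=h-(\lambda^2-\Delta)v_\lambda\\
&=\lambda^{-2}(1-e^{-\lambda d})\Delta h+\lambda^{-1}(2\nabla h\cdot\nabla d+h\Delta d)e^{-\lambda d}+(1-|\nabla d|^2)he^{-\lambda d}.
\end{aligned}
$$
Put $c_\lambda=(\mu/\lambda)^{1+1/p}c$. Since $|\nabla d|=1$ near $\partial\Omega$, (B3) shows that $r_\lambda=O_p(\lambda;c_\lambda)$. By (5.1) and Lemma 2.1(a),
$$
\|\nabla K_\lambda r_\lambda\|_{B^\sigma_{p,1}}\lesssim c_\lambda\sum_m\frac{2^{m(1+\sigma)}}{4^m+\lambda^2}\min\{1,(\lambda2^{-m})^{1/p}\}\lesssim\lambda^{\sigma-1}c_\lambda .
$$
Next,
$$\nabla v_\lambda=\lambda^{-1}h\,\nabla d\,e^{-\lambda d}+\lambda^{-2}\nabla h-\lambda^{-2}e^{-\lambda d}\nabla h .$$
The first term gives the main term of the lemma. By (B1) and (B3), the other two have $B^\sigma_{p,1}$ norms $\lesssim\lambda^{-2}\mu^{1+\sigma}c$ and $\lesssim\lambda^{\sigma-1}c_\lambda$ respectively.

Since $\sigma<1+1/p$, each of these error bounds has integral $\lesssim\mu^\sigma c$ over $\lambda\ge\mu$. ∎

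For the next two propositions, assume
$$
1\le p\le r\le\infty,\qquad \frac1p<\sigma<\tau<1+\frac1r,\qquad\tau\ge\frac2r,\qquad\sigma\ne1. \tag{5.2}
$$
Then $B^\sigma_{p,1}\subset L^2$ and $\sigma<1+1/p$. The triple $(1+\tau,r,1)$ is admissible and is covered by Section 3.

**Proposition 5.2.** Under (5.2),
$$
\|zw\|_{B^\rho_{p,1}}\lesssim\|z\|_{B^\tau_{r,1}}\|w\|_{B^\rho_{p,1}}\qquad(0<\rho<\tau), \tag{5.3}
$$
$$
\|Rw\cdot\nabla f\|_{B^\sigma_{p,1}}\lesssim\|f\|_{B^{1+\tau}_{r,1}}\|w\|_{B^\sigma_{p,1}}\qquad(f\in D^{1+\tau}_{r,1}). \tag{5.4}
$$
No boundary condition is imposed on $w$.

*Proof.* By summing over the pieces $Q_jw$, it suffices to treat one block $h=O_p(\mu;c)$ in place of $w$.

Let $z_k=O_r(2^k;2^{-k\tau}\zeta_k)$, and put $\nu=\max\{\mu,2^k\}$. We claim that
$$
z_kh=O_p(\nu;c'),\qquad c'=(\mu/\nu)^\tau\zeta_kc. \tag{5.5}
$$
If $2^k\le\mu$, use $z_k=O_\infty(2^k;\zeta_k)$. If $2^k>\mu$, use $h=O_{r_1}(\mu;\mu^{\tau}c)$, where $1/r+1/r_1=1/p$. Both bounds follow from (B1) and $\tau\ge2/r$.

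By (5.5) and (B1), $\|z_kh\|_{B^\rho_{p,1}}\lesssim\zeta_k\mu^\rho c$. Taking $z_k=Q_kz$ and summing proves (5.3).

For (5.4), write $Rh\cdot\nabla f=-\nabla^\perp f\cdot\nabla\Lambda^{-1}h$ and apply Lemma 5.1. The term $\nabla^\perp f\cdot G$ is controlled by (5.3).

For the main term, take $z_k=\nabla^\perp P_kf\cdot\nabla d$. By Lemma 2.2(b), these blocks have the form above, with $\sum\zeta_k\lesssim\|f\|_{B^{1+\tau}_{r,1}}$. Moreover **$z_k$ vanishes on $\partial\Omega$**, because it is a tangential derivative of $P_kf$ there. Use (5.5) for $\lambda\le\nu$ and the second part of (B3) for $\lambda>\nu$:
$$
\begin{aligned}
\int_\mu^\infty\|z_khe^{-\lambda d}\|_{B^\sigma_{p,1}}\frac{d\lambda}\lambda
&\lesssim\nu^\sigma c'\log\frac\nu\mu+c'\int_\nu^\infty\lambda^\sigma\Big(\frac\nu\lambda\Big)^{1+1/p}\frac{d\lambda}\lambda\\
&\lesssim\Big(1+\log\frac\nu\mu\Big)\Big(\frac\mu\nu\Big)^{\tau-\sigma}\zeta_k\mu^\sigma c\ \lesssim\ \zeta_k\mu^\sigma c .
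\end{aligned}
$$
Summing over $k$ proves (5.4). ∎

**Proposition 5.3.** Assume (5.2). Let $\theta,\theta'$ be solutions on $[0,T]$ whose data are smooth and vanish on $\partial\Omega$. Suppose their norms in $C([0,T];D^{1+\tau}_{r,1})$ are at most $K$. Then for $t\le T$, with $C=C(K,T)$,
$$
\|\theta(t)\|_{B^{\sigma+2}_{p,1}}\le C\|\theta_0\|_{B^{\sigma+2}_{p,1}},\qquad\|(\theta-\theta')(t)\|_{B^\sigma_{p,1}}\le C\|\theta_0-\theta_0'\|_{B^\sigma_{p,1}} .
$$

*Proof.* By Lemma 2.2(b) and (5.3), multiplication by $\nabla u$ or $\nabla\theta'$ is bounded on $B^\rho_{p,1}$ for $0<\rho<\tau$.

Let $U(t,t')$ be the transport propagator of $u$. We use the following observation. Suppose $U$ is bounded on a space $B=B^\rho_{p,1}\subset L^m$, and the linear operators $L(t)$ are uniformly bounded on both $B$ and $L^m$. Then any solution $f\in L^\infty_tL^m$ of
$$f(t)=U(t,0)f_0+\int_0^tU(t,t')L(t')f(t')\,dt'$$
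equals its Picard series. If $f_0\in B$, that series converges in $B$, and $\|f(t)\|_B\le C\|f_0\|_B$.

*Step 1: $U$ is bounded on $B^\sigma_{p,1}$.* It is bounded on $L^p$ and $W^{1,p}$, hence on $B^\rho_{p,1}$ for $0<\rho<1$. If $1<\sigma<2$, note that the gradient of a transported function $f$ satisfies
$$(\partial_t+u\cdot\nabla)\partial_if=-\partial_iu\cdot\nabla f.$$
Apply the observation to $\nabla f$, with $\rho=\sigma-1$ and $m=p$.

*Step 2: the difference.* The function $\delta=\theta-\theta'\in C([0,T];D^\sigma_{p,1})$ satisfies
$$(\partial_t+u\cdot\nabla)\delta=-R\delta\cdot\nabla\theta'.$$
The second estimate follows from Step 1, Lemma 2.2(b) and Gronwall's inequality.

*Step 3: the high norm.* By Section 3, $\theta\in C([0,T];D^2_{2,1})$. Thus $\theta,u\in C_tH^2$ and $w=\Delta\theta\in C_tL^2$. We have $\Delta\Lambda^{-1}\theta=\Lambda^{-1}w$, so $\Delta u=Rw$. Applying $\Delta$ to (1.1) gives, in distributions,
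$$
\partial_tw+\operatorname{div}(uw)=-Rw\cdot\nabla\theta-2\sum_i\partial_iu\cdot\nabla\partial_i\theta. \tag{5.6}
$$
Testing with functions transported by the flow puts this in Duhamel form. The right side is $L(t)w$, where
$$L(t)f=-Rf\cdot\nabla\theta+2\sum_i\partial_iu\cdot\nabla\partial_iA^{-1}f .$$
This operator is bounded on $L^2$. It is bounded on $B^\sigma_{p,1}$ by (5.4), (5.3) and (F3). The observation gives $\|w(t)\|_{B^\sigma_{p,1}}\le C\|w(0)\|_{B^\sigma_{p,1}}$, and (F3) gives the first estimate. ∎

**End of the proof of Theorem 2.** Let $(s,p,q)$ be admissible with $2+1/p\le s<3+1/p$. Choose $\sigma\in(s-2,1+1/p)$ with $\sigma\neq1$.

* If $p>1$, take $r=p$ and $\max\{\sigma,2/p\}<\tau<1+1/p$.
* If $p=1$, take $\sigma<\tau<2$ and $r=2/\tau$.

In both cases (5.2) holds, $D^s_{p,q}\subset D^{1+\tau}_{r,1}$, and $\sigma<s<\sigma+2$.

By Theorem 1(b), there is a neighbourhood $\mathcal U$ of $\theta_0$ in $X$ whose solutions exist on $[0,T]$ and are uniformly bounded in $X$. By Lemma 2.2(a), (B1) and (B2), the operators $\Pi_j$ are uniformly bounded on $D^s_{p,q}$, and $\Pi_j\theta_0\to\theta_0$ in $X$.

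So $\Pi_j\theta_0\in\mathcal U$ for $j\ge j_0$. Let $\theta^{[j]}$ be the corresponding solution. By Section 3, the $\theta^{[j]}$ are uniformly bounded in $C([0,T];D^{1+\tau}_{r,1})$ and converge to $\theta$ in $C([0,T];X)$.

Write $c_j=c_j(\theta_0)$. Proposition 5.3 and Lemma 2.2(a) give, uniformly on $[0,T]$,
$$\|\theta^{[j]}\|_{B^{\sigma+2}_{p,1}}\lesssim2^{j(\sigma+2-s)}c_j,\qquad\|\theta^{[j+1]}-\theta^{[j]}\|_{B^\sigma_{p,1}}\lesssim2^{j(\sigma-s)}c_j .$$
Therefore, for $j\ge j_0$,
$$
[\theta]_{j,p}\lesssim2^{-j(\sigma+2)}\|\theta^{[j]}\|_{B^{\sigma+2}_{p,1}}+2^{-j\sigma}\sum_{k\ge j}\|\theta^{[k+1]}-\theta^{[k]}\|_{B^\sigma_{p,1}}\lesssim2^{-js}c_j. \tag{5.7}
$$
This proves $\theta\in L^\infty(0,T;D^s_{p,q})$.

If $\theta_0^n\to\theta_0$ in $D^s_{p,q}$, then $\Pi_j\theta_0^n\in\mathcal U$ for all large $j$ and $n$. So (5.7) holds for the solutions $\theta^n$, with envelope $c_j(\theta_0^n)$ and uniform constants. For $q<\infty$, Lemma 3.3 completes the proof. ∎

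## 6. Loss of regularity: proof of Theorem 3

Fix a component $\Gamma$ of $\partial\Omega$, oriented so that $\Omega$ lies on its left. Let $\kappa(x)$ be its curvature. In the collar coordinates, put $J=1-\kappa y$ and $\{f,h\}=f_xh_y-f_yh_x$. Then
$$
\nabla^\perp f\cdot\nabla h=J^{-1}\{f,h\},\qquad\Delta=\partial_y^2-\frac\kappa J\partial_y+\frac1J\partial_x\frac1J\partial_x. \tag{6.1}
$$

For now, let $\theta_0$ be any smooth function vanishing on $\partial\Omega$, and let $T<T^*$. Put
$$\psi=\Lambda^{-1}\theta,\qquad w=\Delta\theta,\qquad \varphi=\Delta\psi=\Lambda^{-1}w.$$
On $[0,T]\times\Gamma$ define
$$a=\theta_y|_{y=0},\qquad b=\psi_y|_{y=0},\qquad g=w|_{y=0}.$$
Below, "continuous" means jointly continuous in $(t,x,y)$ up to $y=0$. All remainders are uniform in the other variables.

### 6.1. Expansion of the stream function

Let $Y^k=C([0,T];B^{k+1/2}_{\infty,1})$. By Theorem 2, $\theta\in Y^2$ and $w\in Y^0$. By (2.2), $\varphi\in Y^0$ and $\varphi|_{\partial\Omega}=0$. By (F3), $\psi\in Y^2$.

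Consider the smooth tangential field $Z=\nabla^\perp d\cdot\nabla$, which equals $-J^{-1}\partial_x$ in the collar. Estimate (5.4), with $f=d$, $p=r=\infty$, $\sigma=1/2$ and $\tau=3/4$, gives $Z\varphi\in Y^0$. The function $Z\psi$ vanishes on $\partial\Omega$, and
$$\Delta Z\psi=Z\varphi+[\Delta,Z]\psi\in Y^0.$$
Hence $Z\psi\in Y^2$ by (F3). In particular, $\psi_x$ has two continuous spatial derivatives, and $b\in C_tC^2(\Gamma)$. Also $\varphi_x$ is continuous, so it vanishes at $y=0$.

Apply Lemma 5.1 to each $Q_jw$ and sum. This gives
$$\varphi_y=\frac2\pi\sum_jQ_jw\int_{2^j}^\infty e^{-\lambda y}\frac{d\lambda}\lambda+\text{continuous}.$$
Replacing each lower limit $2^j$ by $1$ changes the sum by a continuous function, since $\|Q_jw\|_\infty\lesssim2^{-j/2}$. The functions $\int_1^\infty e^{-\lambda y}\frac{d\lambda}\lambda+\log y$ and $(w-g)\log y$ are also continuous. Hence
$$
\varphi_y=-\frac2\pi\,g\log y+\text{continuous}. \tag{6.2}
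$$
By (6.1) and the regularity of $\psi$ and $\psi_x$, the difference $\psi_{yyy}-\varphi_y$ is continuous. Integrating three times in $y$ gives
$$
\psi=by+b_2y^2+b_3y^3-\frac g{3\pi}\,y^3\log y+o(y^3), \tag{6.3}
$$
with continuous coefficients $b_2(t,x)$ and $b_3(t,x)$.

### 6.2. The equation for $g$

We restrict (5.6) to $\Gamma$. This is legitimate because all terms in its Duhamel form are continuous.

The term $Rw\cdot\nabla\theta=J^{-1}(\varphi_x\theta_y-\varphi_y\theta_x)$ vanishes at $y=0$. Indeed $\varphi_x\to0$, $\varphi_y=O(|\log y|)$ and $\theta_x=O(y)$.

In the frame (tangent, inward normal), the Hessians on $\Gamma$ are
$$
\nabla^2\theta=\begin{pmatrix}-\kappa a&a_x\\a_x&g+\kappa a\end{pmatrix},\qquad\nabla^2\psi=\begin{pmatrix}-\kappa b&b_x\\b_x&\kappa b\end{pmatrix}.
$$
Here we used $\theta=\psi=\Delta\psi=0$ on $\Gamma$. Therefore
$$\sum_i\partial_iu\cdot\nabla\partial_i\theta=\theta_{12}(\psi_{11}-\psi_{22})+\psi_{12}(\theta_{22}-\theta_{11})=b_xg-2\kappa(ba_x-ab_x).$$
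On $\Gamma$ we have $u\cdot\nabla=-b\,\partial_x$. So, along boundary characteristics,
$$
(\partial_t-b\,\partial_x)g=-2b_xg+4\kappa\,(ba_x-ab_x). \tag{6.4}
$$
If $g(0)=0$, it follows that
$$
g(t,x)=t\,g_1(x)+o(t),\qquad g_1=4\kappa\,(ba_x-ab_x)\big|_{t=0}. \tag{6.5}
$$

### 6.3. Choice of the datum

Let $e_k$ be an eigenbasis of $A$, with eigenvalues $\lambda_1<\lambda_2\le\cdots$ and $e_1>0$. Put $\alpha_k=\partial_ye_k|_\Gamma$. By Hopf's lemma, $\alpha_1>0$.

Since $\Gamma$ is a closed curve, $\kappa\ne0$ on some open arc. We claim that $\alpha_k/\alpha_1$ is nonconstant on this arc for some $k\ge2$. Otherwise $\partial_yf/\alpha_1$ would be constant there for every finite sum $f$ of eigenfunctions. By density, the same would hold for every $f\in X$. This is false, because smooth functions vanishing on $\partial\Omega$ can have any smooth normal derivative.

Fix such a $k$ and take
$$\theta_0=e_1+\beta e_k,$$
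with $\beta\ne0$ so small that $a_0:=a(0,\cdot)>0$ on $\Gamma$. Then $g(0)=0$, and
$$g_1=4\beta\,(\lambda_1^{-1/2}-\lambda_k^{-1/2})\,\kappa\,\alpha_1^2\,(\alpha_k/\alpha_1)'\not\equiv0 .$$
By (6.5), $g(t)\not\equiv0$ for all small $t>0$. This is the first assertion of Theorem 3.

The function $g_1$ vanishes at a maximum point of $\alpha_k/\alpha_1$. So $g_1/a_0^3$ is not constant, and we can fix $\zeta\in C^\infty(\Gamma)$ with
$$
I_*:=\int_\Gamma g_1\,(a_0\zeta'+4a_0'\zeta)\,dx=\int_\Gamma\frac{g_1}{a_0^3}\,(a_0^4\zeta)'\,dx\ne0. \tag{6.6}
$$

### 6.4. The solution leaves $S^{2+1/p}_{p,q}$

Suppose $\theta(t)\in S^{2+1/p}_{p,q}$ with $q<\infty$. Then $\omega_j=2^{j(2+1/p)}\|P_j\theta(t)\|_p\to0$.

Take $\eta\in C^\infty(\Gamma)$ and $\rho_0\in C_c^\infty(1,2)$ with $\int\rho_0=1$. For small $\ell>0$, put $\Xi^\ell=\ell^{-1}\eta(x)\rho_0(y/\ell)$. By (2.1) and (2.2),
$$\Big|\int_\Omega\Xi^\ell\,\Delta P_j\theta(t)\Big|\lesssim\omega_j\min\{2^j\ell,(2^j\ell)^{-2}\}.$$
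The first bound uses $\Delta P_j\theta=0$ on $\partial\Omega$. The second follows by moving $\Delta$ onto $\Xi^\ell$.

The sum of these bounds over $j$ tends to $0$ as $\ell\to0$. Hence $\int_\Gamma\eta\,g(t)\,dx=0$ for every $\eta$. For small $t>0$, this contradicts §6.3.

### 6.5. The solution leaves $B^{3+1/p}_{p,q}$ and $W^{3,\infty}$

We construct a functional that detects a term $y^3\log y$ in $\theta$. Choose $\rho\in C_c^\infty(1,2)$ with
$$\int y^m\rho\,dy=0\quad(0\le m\le3),\qquad\int y^3\log y\;\rho\,dy=1 .$$
Let $\xi(t,\cdot):\Gamma\to\Gamma$ solve $\xi_t=b\,\xi_x$ with $\xi(0,x)=x$. Since $b\in C_tC^2$, both $\xi$ and $\xi_x$ are $C^1$, and $\xi_x>0$. For small $\ell>0$, put
$$\Phi=\Phi^\ell=\ell^{-4}\zeta(\xi)\,\rho\Big(\frac y{\ell\,\xi_x}\Big),\qquad I_\ell(t)=\iint J\theta\,\Phi\,dx\,dy .$$
The operator $\partial_t-b\partial_x+b_xy\partial_y$ annihilates both $\xi$ and $y/\xi_x$. Hence
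$$
\Phi_t+\{by,\Phi\}=0. \tag{6.7}
$$

Call a function *negligible* if it is a polynomial in $y$ of degree at most $3$, with continuous coefficients, plus $o(y^3)$. Each of $\Phi,\Phi_t,\Phi_x,y\Phi_y$ is $O(\ell^{-4})$, is supported where $y\simeq\ell$, and has vanishing $y$-moments up to order $3$. So its integral against a negligible function tends to $0$ as $\ell\to0$, uniformly in $t$. In particular, $I_\ell(0)\to0$.

**The limit of $I_\ell(t)$.** Put $\tilde\psi=\psi-by$ and $\tilde\theta=\theta-ay$. The equation reads $J\theta_t+\{\psi,\theta\}=0$. Integration by parts and (6.7) give
$$
I_\ell'=\iint\Big(-\kappa y\theta\,\Phi_t+\tilde\theta\,\{\tilde\psi,\Phi\}+ay\,\{\tilde\psi,\Phi\}\Big)\,dx\,dy .
$$
The functions $\theta,\psi,\psi_x$ have two continuous $y$-derivatives. By Taylor's formula, $\kappa y\theta$, $\tilde\theta\tilde\psi_x/y$ and $\tilde\theta\tilde\psi_y$ are negligible. So the first two terms tend to $0$. The third equals
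$$\iint\tilde\psi\,\{\Phi,ay\}=\iint\tilde\psi\,(a\Phi_x-a_x\,y\Phi_y).$$
By (6.3), $\tilde\psi+\frac g{3\pi}y^3\log y$ is negligible. With $M=\zeta(\xi)\xi_x^4$, we have
$$\int y^3\log y\;\Phi_x\,dy=M_x,\qquad\int y^3\log y\;y\Phi_y\,dy=-4M .$$
It follows that
$$
I(t):=\lim_{\ell\to0}I_\ell(t)=-\frac1{3\pi}\int_0^t\!\!\int_\Gamma g\,(aM_x+4a_xM)\,dx\,dt'=-\frac{I_*}{6\pi}\,t^2+o(t^2),
$$
where the last step uses (6.5). By (6.6), there is $t_0>0$ such that $I(t)\ne0$ and $g(t)\not\equiv0$ for $0<t\le t_0$.

It remains to show that membership in either space forces $I(t)=0$. Fix $t$. By the moment conditions, $\Phi=\partial_y^4[\Psi(x,y/\ell)]$ for a bounded function $\Psi$ that is independent of $\ell$ and compactly supported in $\Gamma\times(0,\infty)$.

**The Besov spaces.** Suppose $\theta(t)\in B^{3+1/p}_{p,q}$ with $q<\infty$. Then $\omega_j=2^{j(3+1/p)}[\theta(t)]_{j,p}\to0$. Apply (2.1), either after four integrations by parts in $y$ or directly. This gives
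$$\Big|\iint J\,Q_j\theta(t)\,\Phi\,dx\,dy\Big|\lesssim\omega_j\min\{2^j\ell,(2^j\ell)^{-3}\}.$$
Summing over $j$ and letting $\ell\to0$ yields $I(t)=0$.

**The space $W^{3,\infty}$.** Suppose $\theta(t)\in W^{3,\infty}$. Three integrations by parts give
$$I_\ell(t)=\ell\,\frac{d}{d\ell}\iint\partial_y^3(J\theta)\,\Psi(x,y/\ell)\,\frac{dx\,dy}y .$$
The integral on the right is bounded as $\ell\to0$. Its derivative with respect to $\log\ell$ therefore cannot have a nonzero limit, so again $I(t)=0$.

This completes the proof of Theorem 3. ∎
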